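\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[A Short Proof of a One-Component Criterion]{A Short Proof of the Critical Chemin--Lerner Criterion via One Velocity Component for the Navier--Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guo, Wang, and Xiong proved that a finite-energy suitable weak solution of the three-dimensional Navier--Stokes equations is smooth if
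\[
 u^3\in\widetilde L^p\bigl(0,T;\dot B^0_{m,1}(\R^3)\bigr),
 \qquad \frac2p+\frac3m=1,\qquad 2<p<\infty.
\]
We give a short proof of the full theorem.

Two observations shorten the argument. First, we weight the energy by a one-dimensional backward heat kernel and take the supremum over all vertical translates of the kernel. The pressure can then be estimated at a single scale. Second, the resulting bound makes the dissipation integrable against the singular kernel. A scaled norm of $\nabla u$ therefore tends to zero, and a standard $\varepsilon$-regularity criterion applies directly. The proof needs no multiscale pressure decomposition, no blow-up limit, and no earlier one-component theorem.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}

Let $u=(u^1,u^2,u^3)$ and $\pi$ be the velocity and the pressure in the incompressible Navier--Stokes system
\begin{equation}\label{eq:NS}
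 \partial_tu+u\cdot\nabla u-\Delta u+\nabla\pi=0,
 \qquad \nabla\cdot u=0
 \quad\text{in }\R^3\times(0,T).
\end{equation}
The weak solutions of Leray and Hopf \cite{Leray,Hopf} are smooth whenever $u\in L^p_tL^m_x$ with $2/p+3/m\le1$; see \cite{Prodi,Serrin,ESS} and the references there. For solutions obeying the local energy inequality, Caffarelli, Kohn, and Nirenberg \cite{CKN} showed that smallness of a scaled integral near a point already gives local boundedness. Gustafson, Kang, and Tsai \cite{GKT} extended this to a wide family of mixed norms.

Criteria on the single component $u^3$ go back to Neustupa and Penel \cite{NP}, and the early results were subcritical; see for instance \cite{KZ,ZP}. For strong solutions, critical criteria in $L^2$-based spaces were found in \cite{CZ,CZZ,HLLZ} and recently refined in \cite{LYZ,GXZ}. For suitable weak solutions, Chae and Wolf \cite{CW} covered $u^3\in L^p_tL^m_x$ with $2/p+3/m<1$. On the critical line $2/p+3/m=1$, Wang, Wu, and Zhang \cite{WWZ} treated the Lorentz class $L^{p,1}_tL^m_x$. Guo, Wang, and Xiong \cite{GWX} then treated the Chemin--Lerner class, whose norm is
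\[
 \|f\|_{\widetilde L^p(I;\dot B^s_{q,1})}
 :=\sum_{j\in\Z}2^{js}\|\dot\Delta_jf\|_{L^p(I;L^q(\R^3))},
\]
with $\dot\Delta_j$ the homogeneous Littlewood--Paley blocks. The aim of this paper is a simpler proof of their main result, \cite[Theorem~1.1]{GWX}.

\begin{theorem}[The criterion of Guo, Wang, and Xiong]\label{thm:main}
Let $2<p<\infty$ and $m=3p/(p-2)$. Let $(u,\pi)$ be a suitable weak solution of \eqref{eq:NS} with
\[
 u\in L^\infty(0,T;L^2(\R^3))\cap L^2(0,T;\dot H^1(\R^3)),
 \qquad \pi\in L^{3/2}_{\rm loc}(\R^3\times(0,T)).
\]
If $u^3\in\widetilde L^p(0,T;\dot B^0_{m,1}(\R^3))$, then $u\in C^\infty(\R^3\times(0,T])$ after modification on a null set. In particular, all points of $\R^3\times(0,T]$ are regular.
\end{theorem}

\begin{remark}[Relation to earlier proofs]\label{rem:comparison}
Three ideas are taken from the papers just cited. The one-dimensional backward heat kernel is the test function of \cite{CW}. Closing the energy estimate by a recursion with summable coefficients follows \cite{CW,WWZ}. Pairing each dyadic block with the flux, and moving a derivative onto the flux at high frequencies, is the idea of \cite{GWX}. The proof departs from \cite{GWX} in two places.
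\begin{enumerate}
\item In \cite{GWX} the energy is measured around one fixed plane, so the pressure at one scale depends on the energy at all larger scales. This is handled by two nested partitions of unity, a harmonic estimate on thin slabs, and a double sum over scales. We measure the energy around all horizontal planes at once, and Lemma~\ref{lem:slab} replaces these steps. A supremum in $x_3$ already occurs in the pressure-free model of \cite[Section~2 of the arXiv version]{WWZ}, where the nonlocal pressure is named as the obstacle to using it. Our near/far splitting of the pressure is a slab version of the one used for uniformly local solutions \cite{LR}.
\item In \cite{GWX} the energy estimate is used as a type-I bound. Regularity then follows by extracting a blow-up limit, showing that the singularity persists, and applying the theorem of Chae and Wolf to the limit. We keep the weighted dissipation over all scales. Its finiteness and H\"older's inequality replace the compactness argument; see Proposition~\ref{prop:decay}.
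\end{enumerate}
The plain critical condition $u^3\in L^p_tL^m_x$ is not settled here.
\end{remark}

As in \cite{GWX}, the theorem extends to positive smoothness.

\begin{corollary}[Critical Besov line]\label{cor:line}
Theorem~\ref{thm:main} remains true with $\dot B^0_{m,1}$ replaced by $\dot B^s_{q,1}$, where $1\le q\le m$ and $s=-1+2/p+3/q$.
\end{corollary}

\noindent\emph{Proof strategy.}
For a test function that depends only on $(x_3,t)$ and solves the backward heat equation, the only source term in the local energy inequality is the vertical flux $u^3(|u|^2+2\pi)$. We cut the time axis into dyadic intervals and rescale each one to $(-4,-1)$. On that interval, a Sobolev norm of $|u|^2+2\pi$ on any unit slab is bounded by the weighted energy. Bernstein's inequalities then bound the flux on the $k$th interval by $b_k$ times the weighted energy, with $\sum_kb_k<\infty$. Hence the weighted dissipation is a convergent integral, and its vanishing tails supply the smallness needed for $\varepsilon$-regularity.

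Section~\ref{sec:prelim} states the standard facts that we use. Section~\ref{sec:endpoint} bounds the weighted energy, and Section~\ref{sec:final} deduces Theorem~\ref{thm:main} and Corollary~\ref{cor:line}.

\section{Preliminaries}\label{sec:prelim}

The exponents $p$ and $m$ are those of Theorem~\ref{thm:main}, so $m>3$ and $2/p+3/m=1$. Constants $C$ depend only on the exponents and on the dyadic partition. A prime denotes the conjugate exponent, and spatial norms without a domain are taken over $\R^3$. For $x=(x_h,x_3)\in\R^2\times\R$, $z_0=(x_0,t_0)$, and $a\in\R$, put
\[
 Q_r(z_0):=B_r(x_0)\times(t_0-r^2,t_0),\qquad
 Q_r:=Q_r(0,0),\qquad
 S_a:=\{x:|x_3-a|<1\}.
\]

A \emph{finite-energy suitable solution} on a bounded interval $I$ is a distributional solution of the Navier--Stokes system on $\R^3\times I$, with the integrability stated in Theorem~\ref{thm:main}, such that
\begin{equation}\label{eq:LEI}
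\begin{split}
 &\int_{\R^3}(|u|^2\phi)(x,t)\dd x+2\int_s^t\!\!\int_{\R^3}|\nabla u|^2\phi\dd x\dd\tau
 \le\int_{\R^3}(|u|^2\phi)(x,s)\dd x\\
 &\qquad+\int_s^t\!\!\int_{\R^3}\Bigl(|u|^2(\partial_\tau+\Delta)\phi
 +(|u|^2+2\pi)\,u\cdot\nabla\phi\Bigr)\dd x\dd\tau
\end{split}
\end{equation}
for almost all $s<t$ in $I$ and all nonnegative $\phi\in C_c^\infty(\R^3\times[s,t])$.

For a matrix field $G$, write $\cR G:=\sum_{i,j}\cR_i\cR_jG^{ij}$, where $\cR_i$ are the Riesz transforms. The operator $\cR$ is bounded on $L^q$ and on $W^{1,q}$ for $1<q<\infty$. Away from the origin its kernel is smooth and homogeneous of degree $-3$.

\begin{lemma}[Pressure and test functions]\label{lem:normalization}
The pressure of a finite-energy suitable solution may be replaced by $\cR(u\otimes u)$. After this replacement, $|u|^3+|\pi|^{3/2}\in L^1(\R^3\times I)$, and \eqref{eq:LEI} holds for every smooth $\phi\ge0$ that is bounded on $\R^3\times[s,t]$ together with its derivatives.
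\end{lemma}

\begin{proof}
The energy class embeds in $L^3(\R^3\times I)$, so $P:=\cR(u\otimes u)\in L^{3/2}(\R^3\times I)$. The divergence of the equation gives $\Delta(\pi-P)=0$, and
\[
 \nabla(\pi-P)=\Delta u-\partial_tu-\nabla\cdot(u\otimes u)-\nabla P.
\]
At each time, a space--time mollification of this field is harmonic and lies in $L^2(\R^3)$, so it vanishes. Thus $\pi-P$ depends only on $t$. It contributes nothing to \eqref{eq:LEI}, because $\nabla\cdot u=0$. For the last claim, take $0\le\psi\in C_c^\infty(\R^3)$ equal to one near the origin, test with $\phi(x,t)\psi(x/R)$, and let $R\to\infty$ by dominated convergence.
\end{proof}

From now on $\pi=\cR(u\otimes u)$. Taking $\phi=1$ gives the global energy inequality, so $u$ is a Leray--Hopf solution with datum $u(s)$ for almost every $s\in I$.

We use Bernstein's inequalities \cite[Lemmas~2.1 and~2.2]{BCD} in the form
\begin{equation}\label{eq:Bernstein}
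 \|\dot\Delta_jf\|_{L^{q_2}}\le C2^{3j(1/q_1-1/q_2)}\|\dot\Delta_jf\|_{L^{q_1}},
 \qquad
 \|\nabla\Delta^{-1}\dot\Delta_jf\|_{L^{q_1}}\le C2^{-j}\|\dot\Delta_jf\|_{L^{q_1}},
\end{equation}
where $1\le q_1\le q_2\le\infty$. We also quote three results on the Navier--Stokes equations. None of them distinguishes a component of the velocity.

\begin{proposition}[Standard regularity results]\label{prop:classical}
There are absolute constants $\varepsilon_0,c_0,C_0>0$ with the following properties. In \textup{(i)} and \textup{(ii)}, $(u,\pi)$ is a finite-energy suitable solution on $(t_0-\rho^2,t_0)$ and $z_0=(x_0,t_0)$.
\begin{enumerate}
\item[(i)] If $\rho^{-2}\int_{Q_\rho(z_0)}(|u|^3+|\pi|^{3/2})\dd x\dd t\le\varepsilon_0$, then $|u|\le C_0/\rho$ a.e.\ in $Q_{\rho/2}(z_0)$.
\item[(ii)] If
\[
 \limsup_{r\to0}\,r^{-1}\|\nabla u\|_{L^{4/3}(t_0-r^2,t_0;L^2(B_r(x_0)))}\le\varepsilon_0,
\]
then $u\in L^\infty(Q_r(z_0))$ for some $r>0$.
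\item[(iii)] If $u_0\in L^2\cap L^\infty$ is divergence free and $\|u_0\|_{L^\infty}\le M$, then there is a solution with datum $u_0$ that is smooth on $\R^3\times(0,c_0M^{-2})$. Every Leray--Hopf solution with datum $u_0$ agrees with it on their common time interval.
\end{enumerate}
\end{proposition}

Part (i) is the one-scale criterion of \cite{CKN,Lin}; see also \cite[Lemma~2.2]{ESS}. Part (ii) is \cite[Theorem~1.1(ii)]{GKT} with space exponent $2$ and time exponent $4/3$. It is proved there by verifying the hypothesis of (i) on a small backward cylinder, and no time after $t_0$ is involved. Part (iii) is Leray's local existence and weak--strong uniqueness theorem \cite{Leray}; see \cite[Sections~3 and~4]{OP} for a modern account.

\section{The endpoint energy bound}\label{sec:endpoint}

In this section $(u,\pi)$ is a finite-energy suitable solution on $(-4,0)$, and
\begin{equation}\label{eq:hyp}
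 \sum_{j\in\Z}\alpha_j<\infty,
 \qquad\text{where}\quad
 \alpha_j:=\|\dot\Delta_ju^3\|_{L^p(-4,0;L^m)}.
\end{equation}
For $k\ge0$, let $r_k:=2^{-k}$ and $J_k:=(-4r_k^2,-r_k^2)$. Up to endpoints, these intervals partition $(-4,0)$. For $a\in\R$ and $t<0$, let
\[
 \Gamma_a(x,t):=|t|^{-1/2}\exp\Bigl(-\frac{(x_3-a)^2}{4|t|}\Bigr),
 \qquad\text{so that}\quad(\partial_t+\Delta)\Gamma_a=0.
\]
For a vector field $v$ and an interval $I\subset(-4,0)$, define
\begin{align*}
 \cE(v;I)&:=\sup_{a\in\R}\Bigl(\esssup_{t\in I}\int_{\R^3}|v|^2\Gamma_a\dd x
 +\int_I\int_{\R^3}|\nabla v|^2\Gamma_a\dd x\dd t\Bigr),\\
 H(v)&:=|v|^2+2\cR(v\otimes v).
\end{align*}
In particular, $H(u)=|u|^2+2\pi$. The first lemma does not use the equation.

\begin{lemma}[Unit-scale estimate]\label{lem:slab}
Let $v\in L^\infty(J_0;L^2)\cap L^2(J_0;H^1)$ and $m\le q<\infty$. Then
\[
 \sup_{a\in\R}\|H(v)\,\partial_3\Gamma_a\|_{L^{p'}(J_0;W^{1,q'}(\R^3))}
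 \le C\,\cE(v;J_0).
\]
\end{lemma}

\begin{proof}
Write $\cE=\cE(v;J_0)$. Since $\Gamma_a\ge1/3$ on $S_a\times J_0$,
\begin{equation}\label{eq:uniform}
 \|v\|_{L^\infty(J_0;L^2(S_a))}^2+\|\nabla v\|_{L^2(S_a\times J_0)}^2\le3\cE
 \qquad\text{for every }a\in\R.
\end{equation}
The slabs $S_{a+l}$, $l\in\Z$, cover $\R^3$, and $|\partial_3\Gamma_a|+|\partial_3^2\Gamma_a|\le Ce^{-|l|}$ on $S_{a+l}\times J_0$. Moreover, $\cE$ is invariant under vertical translations of $v$. It therefore suffices to prove
\begin{equation}\label{eq:slab}
 \|H(v)\|_{L^{p'}(J_0;W^{1,q'}(S_0))}\le C\cE.
\end{equation}
Fix $\chi\in C_c^\infty((-3,3))$ with $0\le\chi\le1$ and $\chi=1$ on $[-2,2]$, and put $w:=\chi(x_3)v$. On $S_0$,
\[
 H(v)=H(w)+2h,\qquad h:=\cR\bigl((1-\chi^2)\,v\otimes v\bigr).
\]

\emph{Near part.}
By \eqref{eq:uniform}, $\|w\|_{L^\infty(J_0;L^2)}^2+\|w\|_{L^2(J_0;H^1)}^2\le C\cE$. Since $q>3$, the boundedness of $\cR$ and the H\"older and Gagliardo--Nirenberg inequalities give, for almost every $t$,
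\[
 \|H(w)\|_{W^{1,q'}}
 \le C\|w\|_{L^{2q/(q-2)}}\|w\|_{H^1}
 \le C\|w\|_{L^2}^{1-3/q}\|w\|_{H^1}^{1+3/q}.
\]
We have $(1+3/q)p'\le(1+3/m)p'=2$. Hence the $L^{p'}(J_0)$ norm of the right-hand side is at most $C\cE$.

\emph{Far part.}
If $x\in S_0$ and $|y_3|\ge2$, then $|x_3-y_3|\ge|y_3|/2\ge1$. The homogeneity of the kernel of $\cR$ thus gives
\[
 |h(x,t)|+|\nabla h(x,t)|
 \le C\int_{|y_3|\ge2}\frac{|v(y,t)|^2}{(|x_h-y_h|+|y_3|)^3}\dd y,
 \qquad x\in S_0.
\]
As a function of $x$, the factor $(|x_h-y_h|+|y_3|)^{-3}$ has $L^{q'}(S_0)$ norm $C|y_3|^{-3+2/q'}=C|y_3|^{-1-2/q}$. By Minkowski's inequality and \eqref{eq:uniform}, for almost every $t\in J_0$,
\[
 \|h(t)\|_{W^{1,q'}(S_0)}
 \le C\sum_{|l|\ge2}|l|^{-1-2/q}\int_{S_l}|v(y,t)|^2\dd y\le C\cE.
\]
The series converges because $q<\infty$. This proves \eqref{eq:slab}.
\end{proof}

Set $\delta:=3/(2m)\in(0,1)$ and
\begin{equation}\label{eq:b}
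 b_k:=\sum_{j\in\Z}2^{-\delta|j-k|}\alpha_j,
 \qquad\text{so that}\quad
 \sum_{k\ge0}b_k\le C\sum_{j\in\Z}\alpha_j<\infty.
\end{equation}

\begin{lemma}[Flux on a dyadic time interval]\label{lem:flux}
For all $k\ge0$ and $a\in\R$,
\begin{equation}\label{eq:flux}
 \int_{J_k}\Bigl|\int_{\R^3}u^3H(u)\,\partial_3\Gamma_a\dd x\Bigr|\dd t
 \le Cb_k\,\cE(u;J_k).
\end{equation}
\end{lemma}

\begin{proof}
For $t\in J_0$, put $v(x,t):=r_ku(r_kx,r_k^2t)$ and $F:=H(v)\,\partial_3\Gamma_{a/r_k}$. Since $\Gamma_a(r_kx,r_k^2t)=r_k^{-1}\Gamma_{a/r_k}(x,t)$, the left-hand side of \eqref{eq:flux} equals $\int_{J_0}|\int v^3F\dd x|\dd t$, and $\cE(v;J_0)=\cE(u;J_k)$. Since $2/p+3/m=1$, we also have $\|\dot\Delta_jv^3\|_{L^p(J_0;L^m)}\le\alpha_{j+k}$. Lemma~\ref{lem:slab}, with $q=2m$ and with $q=m$, shows that
\[
 N(t):=\|F(t)\|_{L^{(2m)'}}+\|F(t)\|_{W^{1,m'}}
 \quad\text{satisfies}\quad
 \|N\|_{L^{p'}(J_0)}\le C\cE(u;J_k).
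\]

For $j\le0$, the first inequality in \eqref{eq:Bernstein} gives
\[
 \Bigl|\int_{\R^3}\dot\Delta_jv^3\,F\dd x\Bigr|
 \le\|\dot\Delta_jv^3\|_{L^{2m}}\|F\|_{L^{(2m)'}}
 \le C2^{\delta j}\|\dot\Delta_jv^3\|_{L^m}N.
\]
For $j>0$, an integration by parts and the second inequality give
\[
 \Bigl|\int_{\R^3}\dot\Delta_jv^3\,F\dd x\Bigr|
 =\Bigl|\int_{\R^3}\nabla\Delta^{-1}\dot\Delta_jv^3\cdot\nabla F\dd x\Bigr|
 \le C2^{-j}\|\dot\Delta_jv^3\|_{L^m}N.
\]
For almost every $t$, the series $\sum_j\dot\Delta_jv^3(t)$ converges absolutely in $L^m$ by \eqref{eq:hyp}. Its sum is $v^3(t)$, because $v^3(t)\in L^2$. We may therefore sum over $j$, and H\"older's inequality in time yields
\[
 \int_{J_0}\Bigl|\int_{\R^3}v^3F\dd x\Bigr|\dd t
 \le C\sum_{j\in\Z}2^{-\delta|j|}\alpha_{j+k}\|N\|_{L^{p'}(J_0)}
 \le Cb_k\,\cE(u;J_k).\qedhere
\]
\end{proof}

\begin{proposition}[Finite weighted dissipation]\label{prop:energy}
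Under \eqref{eq:hyp},
\begin{equation}\label{eq:K}
 K:=\sup_{a\in\R}\int_{-4}^0\int_{\R^3}|\nabla u|^2\,\Gamma_a\dd x\dd t<\infty.
\end{equation}
\end{proposition}

\begin{proof}
Let $E_n:=\cE(u;(-4,-r_n^2))$ and $A:=\|u\|^2_{L^\infty(-4,0;L^2)}$. The sequence $E_n$ is nondecreasing, and $\cE(u;J_k)\le E_k$. Each $E_n$ is finite, because $\Gamma_a\le2^n$ for $t\le-r_n^2$.

By Lemma~\ref{lem:normalization}, we may take $\phi=\Gamma_a$ in \eqref{eq:LEI} for almost all $-4<s<t<-r_n^2$. The term containing $(\partial_\tau+\Delta)\Gamma_a$ vanishes, and $u\cdot\nabla\Gamma_a=u^3\partial_3\Gamma_a$. The term at time $s$ is at most $A$ when $s\le-1$. Applying Lemma~\ref{lem:flux} and letting $s\downarrow-4$, we find, for almost every $t\in(-4,-r_n^2)$,
\[
 \int_{\R^3}(|u|^2\Gamma_a)(x,t)\dd x
 +2\int_{-4}^t\int_{\R^3}|\nabla u|^2\Gamma_a\dd x\dd\tau
 \le A+C\sum_{k=0}^nb_kE_k.
\]
The right-hand side depends on neither $t$ nor $a$, so
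\[
 E_n\le2A+C_1\sum_{k=0}^nb_kE_k
\]
with $C_1$ independent of $n$. By \eqref{eq:b}, there is $n_0$ such that $C_1\sum_{k>n_0}b_k\le1/2$. For $n>n_0$, monotonicity gives
\[
 E_n\le2A+C_1\sum_{k=0}^{n_0}b_kE_k+\frac12E_n.
\]
Hence $\sup_nE_n<\infty$, and \eqref{eq:K} follows by monotone convergence.
\end{proof}

\section{Gradient decay and proof of the main results}\label{sec:final}

\begin{proposition}[Decay of a scaled gradient norm]\label{prop:decay}
If \eqref{eq:K} holds, then
\[
 \lim_{r\to0}r^{-1}\|\nabla u\|_{L^{4/3}(-r^2,0;L^2(B_r))}=0.
\]
\end{proposition}

\begin{proof}
Let $0<r<1$ and $0<\theta<1$. For $(x,t)\in Q_r$, the interval $\{a:|a-x_3|<|t|^{1/2}\}$ lies in $(-2r,2r)$. Hence $\int_{-2r}^{2r}\Gamma_a(x,t)\dd a\ge2e^{-1/4}>1$, and Tonelli's theorem gives
\begin{equation}\label{eq:bounded}
 \frac1r\int_{Q_r}|\nabla u|^2\dd x\dd t\le4K.
\end{equation}
On $B_r\times(-r^2,-\theta r^2)$ we have $\Gamma_0\ge r^{-1}e^{-1/(4\theta)}$, so
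\begin{equation}\label{eq:small}
 \frac1r\int_{-r^2}^{-\theta r^2}\!\!\int_{B_r}|\nabla u|^2\dd x\dd t
 \le e^{1/(4\theta)}\eta(r),
 \qquad
 \eta(r):=\int_{Q_r}|\nabla u|^2\,\Gamma_0\dd x\dd t.
\end{equation}
By \eqref{eq:K} the function $|\nabla u|^2\Gamma_0$ is integrable, and thus $\eta(r)\to0$ as $r\to0$.

Split $(-r^2,0)$ at $-\theta r^2$ and apply $\|g\|_{L^{4/3}(I)}\le|I|^{1/4}\|g\|_{L^2(I)}$ on both pieces. Using \eqref{eq:small} on the earlier piece and \eqref{eq:bounded} on the later one, we obtain
\[
 r^{-1}\|\nabla u\|_{L^{4/3}(-r^2,0;L^2(B_r))}
 \le e^{1/(8\theta)}\eta(r)^{1/2}+2\theta^{1/4}K^{1/2}.
\]
Let $r\to0$ and then $\theta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Normalize the pressure by Lemma~\ref{lem:normalization}. Fix $t_0\in(0,T]$ and $\rho\in2^{\Z}$ with $4\rho^2<t_0$. For any $x_0\in\R^3$, the field $\rho u(x_0+\rho x,t_0+\rho^2t)$, with the rescaled pressure, is a finite-energy suitable solution on $(-4,0)$. It satisfies \eqref{eq:hyp}, because the rescaling preserves the $L^p_tL^m_x$ norm and only shifts the dyadic index. Propositions~\ref{prop:energy}, \ref{prop:decay}, and~\ref{prop:classical}(ii) show that $u$ is bounded in some cylinder $Q_r(x_0,t_0)$.

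The passage to smoothness is standard. Since $|u|^3+|\pi|^{3/2}$ is integrable on $\R^3\times(0,T)$, Proposition~\ref{prop:classical}(i) applies in $Q_\rho(x_0,t_0)$ for all $x_0$ outside a large closed ball, with the uniform bound $C_0/\rho$. That ball is covered by the bases of finitely many cylinders found above. Thus $|u|\le M$ a.e.\ on $\R^3\times(t_0-\sigma,t_0)$ for some $M,\sigma>0$, and we may take $\sigma<c_0M^{-2}$. Choose $s\in(t_0-\sigma,t_0)$ such that $\|u(s)\|_{L^\infty}\le M$ and $u$ is a Leray--Hopf solution with datum $u(s)$. By Proposition~\ref{prop:classical}(iii), there is a smooth solution on $\R^3\times(s,s+c_0M^{-2})$ that agrees with $u$ wherever both are defined. This open time interval contains $t_0$. As $t_0\in(0,T]$ was arbitrary, $u\in C^\infty(\R^3\times(0,T])$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:line}]
Since $s=3/q-3/m$, \eqref{eq:Bernstein} gives $\|\dot\Delta_ju^3\|_{L^m}\le C2^{js}\|\dot\Delta_ju^3\|_{L^q}$. Take the $L^p$ norm in time, sum over $j$, and apply Theorem~\ref{thm:main}.
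\end{proof}

\begin{remark}[The Lorentz-in-time criterion]
The same proof covers $u^3=f+g$ with $f\in\widetilde L^p_t\dot B^0_{m,1}$ and $g\in L^{p,1}_tL^m_x$, and so also the critical class of \cite{WWZ}. The part $f$ is treated as in Lemma~\ref{lem:flux}; it is the sum of its blocks because $f(t)\in L^2+L^m$. For $g$, use $\|H(w)\|_{L^{m'}}\le C\|w\|_{L^2}\|w\|_{H^1}$ in the proof of Lemma~\ref{lem:slab}. This gives $\|F\|_{L^2(J_0;L^{m'})}\le C\cE(u;J_k)$, so $g$ adds $r_k^{2/p-1}\|g\|_{L^2(J_k;L^m)}$ to $b_k$. Let $G$ be the decreasing rearrangement of $t\mapsto\|g(t)\|_{L^m}$. Then $\|g\|_{L^2(J_k;L^m)}\le2\sum_{l\ge k}r_lG(r_l^2)$, and since $p>2$,
\[
 \sum_{k\ge0}r_k^{2/p-1}\|g\|_{L^2(J_k;L^m)}
 \le C\sum_{l\ge0}r_l^{2/p}G(r_l^2)
 \le C\|g\|_{L^{p,1}(-4,0;L^m)}.
\]
The coefficients remain summable, and the rest of the argument is unchanged.
\end{remark}

\end{document}
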